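\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{note*}{Note}
\newtheorem*{notation*}{Notation}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title{Irregular Surfaces in $\pp^{3}$ with the Fewest Ordinary Multiple Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how singular a surface of degree $d$ in $\pp^{3}$ has to be for its resolution to be irregular. For ordinary points of multiplicities $m_{i}$ we prove the sharp inequality $\sum m_{i}^{3}\geq d^{3}$. The second half of the paper is about the surfaces at, or close to, this bound. An irregular surface with exactly $d^{3}/27$ triple points is always given by a cubic polynomial in three forms of degree $d/3$. An irregular septic with only ordinary triple points has $14$ or $15$ of them, and both numbers occur.
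\end{abstract}

\section{Introduction}

Let $X\subset\pp^{3}$ be a complex surface of degree $d$ with isolated singularities. A point of $X$ is an \emph{ordinary $m$-fold point} if its projectivised tangent cone is a smooth plane curve of degree $m$. We call $X$ \emph{irregular} if its resolution has a non-zero holomorphic $1$-form. This is equivalent to $b_{3}(X)\neq0$, in other words to $X$ having \emph{defect}.

A basic problem about defect is to find how many singularities it requires, and which hypersurfaces have the fewest. For nodal threefolds in $\pp^{4}$ Cheltsov \cite{Che} showed that the minimum is $(d-1)^{2}$, and Polizzi, Rapagnetta and Sabatino \cite{PRS} took up the problem for threefolds with ordinary multiple points. Lindner \cite{Lin} worked in every dimension, and proved that $\sum m_{i}\geq d$ when all the singular points are ordinary. For surfaces one can do better: a $1$-form gives a relation of degree $d-3$ between the partial derivatives of the equation, so by a theorem of du Plessis and Wall \cite{dPW} the total Tjurina number is at least $2(d-1)^{2}$. This asks for $(d-1)^{2}/4$ triple points, whereas the obvious examples have $d^{3}/27$. In this paper we close that gap.

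We look at:
\begin{itemize}
\item surfaces with ordinary points of arbitrary multiplicities,
\item surfaces with ordinary triple points,
\item and septics, the first degree not covered by the classification of surfaces with triple points due to Endra{\ss}, Persson and Stevens \cite{EPS}.
\end{itemize}
The answers are collected in Theorem \ref{thm:main}, of which we give a short form here.

\begin{thm*}[Summarised Theorem \ref{thm:main}]
Let $X\subset\pp^{3}$ be an irregular surface of degree $d$ whose singularities are ordinary points of multiplicities $m_{1},\dots,m_{\nu}\geq3$.
\begin{itemize}
\item We have $\sum m_{i}^{3}\geq d^{3}$, and this is sharp for every $d\geq3$.
\item If equality holds, then the blow-up of $\pp^{3}$ in the singular points is fibred in curves over a surface, and $X$ is the preimage of a curve on that surface.
\item If all $m_{i}=3$, then $\nu\geq d^{3}/27$, and equality forces $X=\{\Phi(G_{1},G_{2},G_{3})=0\}$ with $\Phi$ a cubic form and $\deg G_{j}=d/3$.
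\item If all $m_{i}=3$ and $d=7$, then $\nu=14$ or $\nu=15$. Both occur.
\end{itemize}
\end{thm*}

\begin{rem*}
For triple points and $d\leq6$ we claim nothing beyond \cite{EPS}. That paper also constructs septics with $16$ triple points and shows that there can be at most $17$. We prove that all septics with $16$ or $17$ triple points are regular, but we do not decide whether $17$ occurs. Nor do we find the exact least number of triple points on an irregular surface when $d\geq8$ is prime to $3$.
\end{rem*}

The inequality says that the strict transform of $X$ has self-intersection at most zero. In this form it resembles Nori's criterion \cite{Nor} for the complement of a curve to have abelian fundamental group. Its proof is short, and most of our work goes into the other three statements.

Section \ref{sec:background} recalls the results on surfaces that we use. In Section \ref{sec:bound} we prove the inequality, and then construct three families of irregular surfaces. In Section \ref{sec:extremal} we treat the case of equality, followed by the septics, and we end by assembling Theorem \ref{thm:main}.

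\begin{note*}
We work over $\cc$, and write $\equiv$ for numerical equivalence. No proof depends on a computer calculation.
\end{note*}

\section{Surfaces and Fibrations\label{sec:background}}

A \emph{fibration} is a surjective morphism $f:V\to B$, with connected fibres, from a normal projective surface to a smooth curve. A curve on $V$ is \emph{vertical} if it lies in a fibre and \emph{horizontal} otherwise.

Let $V$ be smooth, of irregularity $q>0$. If $\omega\wedge\omega'=0$ for all holomorphic $1$-forms $\omega,\omega'$, then the Albanese map is a fibration over a curve of genus $q$. The Hodge index theorem says that the intersection form on $H^{1,1}(V,\mathbb{R})$ has exactly one positive eigenvalue. In particular, if $\alpha\neq0$, $\alpha^{2}=0$ and $N\cdot\alpha=0$, then $N^{2}\leq0$, with equality only if $N$ is a multiple of $\alpha$. For these facts see \cite{BHPV}.

\begin{thm}[Fujita \cite{Fuj}]\label{thm:fujita}
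Let $f:V\to B$ be a fibration, where $V$ has at most rational double points. Then $R^{1}f_{*}\oo_{V}$ is dual to the nef vector bundle $f_{*}\omega_{V/B}$. Hence $H^{0}(B,R^{1}f_{*}\oo_{V}\otimes A)=0$ for every line bundle $A$ of negative degree.
\end{thm}

On a normal surface we use Mumford's intersection numbers of Weil divisors. Adjunction then becomes an inequality, because the different is effective.

\begin{prop}[{\cite[Section 4.1]{Kol}}]\label{prop:adjunction}
Let $C$ be an irreducible curve of geometric genus $g$ on a normal projective surface $S$. Then $(K_{S}+C)\cdot C\geq2g-2$.
\end{prop}

The next three results are needed only for septics.

\begin{thm}[Pardini \cite{Par}]\label{thm:severi}
A minimal surface of general type whose Albanese image is a surface satisfies $K^{2}\geq4\chi$.
\end{thm}

\begin{thm}[Xiao \cite{Xia}; for equality, Konno \cite{Kon} and \cite{CS}]\label{thm:slope}
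Let $V$ be a minimal surface of general type with a fibration of genus $g$ over an elliptic curve $B$. Then $K^{2}\geq(4-4/g)\chi$. If equality holds, then $V$ is the minimal resolution of a double cover of a $\pp^{1}$-bundle over $B$, branched along a curve with only simple singularities.
\end{thm}

\begin{thm}[Endra{\ss}, Persson and Stevens {\cite[Sections 2 and 3]{EPS}}]\label{thm:EPS}
Let $X$ be a septic whose only singularities are $\nu$ ordinary triple points. Then $\nu\leq17$, and the minimal resolution of $X$ is a minimal surface of general type with $K^{2}=63-3\nu$ and $\chi=21-\nu$.
\end{thm}

\section{The Bound and the Families\label{sec:bound}}

\begin{defn}
A surface $X\subset\pp^{3}$ is \emph{admissible} if each of its singular points is a rational double point or an ordinary point of multiplicity at least $3$.
\end{defn}

\begin{notation*}
For an admissible surface $X$ of degree $d$, let $p_{1},\dots,p_{\nu}$ be the points of multiplicity $m_{i}\geq3$. Let $Y$ be the blow-up of $\pp^{3}$ in these points, with exceptional planes $P_{i}$, and let $H$ be the class of a plane. We write $V\subset Y$ for the strict transform of $X$ and $\widetilde{V}$ for its minimal resolution. We put $E_{i}=V\cap P_{i}$ and $N=\oo_{Y}(V)|_{V}$.
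\end{notation*}

The surface $V$ is smooth along the curves $E_{i}$ and has only rational double points. On $V$ we have $H^{2}=d$, $H\cdot E_{i}=0$ and $E_{i}^{2}=-m_{i}$. Therefore
\[
N=dH-\sum m_{i}E_{i},\qquad N^{2}=d^{3}-\sum m_{i}^{3}.
\]

\begin{lem}\label{lem:gysin}
Let $\omega$ be a holomorphic $1$-form on $\widetilde{V}$ and let $\alpha_{\omega}$ be the class of $\sqrt{-1}\,\omega\wedge\overline{\omega}$. Then $N\cdot\alpha_{\omega}=0$.
\end{lem}

\begin{proof}
Since $V$ has only rational double points, it is a rational homology manifold and $H^{1}(V,\cc)=H^{1}(\widetilde{V},\cc)$. The inclusion $j:V\to Y$ has a Gysin map $j_{*}:H^{1}(V,\cc)\to H^{3}(Y,\cc)$, and the self-intersection formula gives $j^{*}j_{*}x=c_{1}(N)\cup x$. But $H^{3}(Y,\cc)=0$, as $Y$ is a blow-up of $\pp^{3}$ in points. Hence $c_{1}(N)\cup[\omega]=0$, and we multiply by $[\overline{\omega}]$.
\end{proof}

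\begin{prop}\label{prop:bound}
If $X$ is admissible of irregularity $q>0$, then $\sum m_{i}^{3}\geq d^{3}$. In the case of equality there is a fibration $f:V\to B$ over a curve of genus $q$, and $N$ is numerically a positive multiple of a fibre.
\end{prop}

\begin{proof}
For $\omega\neq0$ we have $\alpha_{\omega}^{2}=0$ and $\alpha_{\omega}\cdot H>0$. By Lemma \ref{lem:gysin} and the Hodge index theorem, $N^{2}\leq0$.

Suppose $N^{2}=0$. As $N\cdot H=d^{2}>0$, every $\alpha_{\omega}$ is a positive multiple of $N$. So $\alpha_{\omega}\cdot\alpha_{\omega'}=0$, which means $\omega\wedge\omega'=0$, for any two forms. The Albanese map of $\widetilde{V}$ is therefore a fibration. It contracts all rational curves, so it factors through $V$. The class of a fibre is a positive multiple of $\alpha_{\omega}$.
\end{proof}

\begin{rem*}
The inequality has a version in every dimension. Let $X\subset\pp^{n}$, $n\geq3$, be a hypersurface of degree $d$ with only ordinary singular points, and suppose that $V$ has a holomorphic $(n-2)$-form $\omega\neq0$. Then $\sum m_{i}^{n}\geq d^{n}$, where now all singular points are blown up and counted. Indeed $j_{*}[\omega]\in H^{n-1,1}(Y)=0$, so $\int c_{1}(N)\wedge\omega\wedge\overline{\omega}=0$. If $\sum m_{i}^{n}<d^{n}$, counting conditions gives
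\[
h^{0}(N^{k})\geq\Big(d^{n}-\sum m_{i}^{n}\Big)\frac{k^{n-1}}{(n-1)!}+O(k^{n-2}).
\]
Then a multiple of $N$ is the sum of an ample and an effective divisor, and the integral cannot vanish.
\end{rem*}

We now give three families of irregular surfaces. The first shows that Proposition \ref{prop:bound} is sharp.

\begin{lem}\label{lem:family1}
Let $d=me$ with $m\geq3$. Let $G_{1},G_{2},G_{3}$ be general forms of degree $e$, and $\Phi$ a general ternary form of degree $m$. Then the surface $\Phi(G_{1},G_{2},G_{3})=0$ is irregular, and its only singularities are $e^{3}$ ordinary $m$-fold points.
\end{lem}

\begin{proof}
The $G_{j}$ meet transversally in $e^{3}$ points, which are ordinary $m$-fold points of $X$. They define a morphism $Y\to\pp^{2}$, and $V$ is the preimage of the curve $\Phi=0$. So $V$ is smooth by Bertini's theorem, and it maps onto a curve of positive genus.
\end{proof}

The second family comes from secant varieties. Let $d=2k+1\geq5$ and let $\Gamma\subset\pp^{d-1}$ be an elliptic normal curve of degree $d$. Write $\Sigma_{r}$ for the union of the spans of the divisors of degree $r$ on $\Gamma$. For $r\leq k$ it has dimension $2r-1$ and degree $\frac{d}{d-r}\binom{d-r}{r}$, see \cite{GH}. By \cite{ENP}, the hypersurface $\Sigma_{k}$ is normal and log canonical, its singular locus is $\Sigma_{k-1}$, and each of its smooth points lies in the span of a unique divisor of degree $k$.

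\begin{lem}\label{lem:family2}
The section of $\Sigma_{k}$ by a general $\pp^{3}$ is an irregular surface of degree $d$ whose only singularities are $(d^{3}-d)/24$ ordinary triple points.
\end{lem}

\begin{proof}
The section $X$ is log canonical. It is smooth away from the points where $\pp^{3}$ meets $\Sigma_{k-1}$. These are general points of $\Sigma_{k-1}$, the intersection is transversal, and there are $\deg\Sigma_{k-1}=(d^{3}-d)/24$ of them.

We find the tangent cone as in \cite{CR}. Let $\gamma$ parametrise $\Gamma$ in the affine cone, and let $x=\sum_{j<k}\gamma(t_{j})$ be a general point of $\Sigma_{k-1}$. Its tangent space is the span $T$ of the vectors $\gamma(t_{j}),\gamma'(t_{j})$. The arcs
\[
\varepsilon\mapsto\sum_{j<k}(1+\varepsilon a_{j})\gamma(t_{j}+\varepsilon b_{j})+\varepsilon\gamma(s)
\]
lie on $\Sigma_{k}$. So the tangent cone of $\Sigma_{k}$ at $x$ contains the cone with vertex $T$ over the projection of $\Gamma$ from $T$. This projection is given by a complete linear system of degree $3$, and its image is a smooth cubic. A log canonical point of a surface in $\pp^{3}$ has multiplicity at most $3$, so the singular points of $X$ are ordinary triple points.

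Finally, sending a point to the class of its divisor gives a non-constant rational map $X\dashrightarrow\Pic^{k}\Gamma$.
\end{proof}

For $d=7$ this gives $14$ triple points. Our third family has one more. Use coordinates $[x_{1}:x_{2}:x_{3}:w]$, read indices modulo $3$, and put
\[
u_{i}=x_{i+1}^{2}-x_{i+2}^{2},\qquad r_{i}=x_{i}^{2}u_{i},\qquad D=\prod(x_{i}+x_{i+1}).
\]
Note that $r_{1}+r_{2}+r_{3}=0$. For general constants $\lambda_{1},\lambda_{2},\lambda_{3}$ define
\[
a=\sum\lambda_{i}x_{i}u_{i},\quad b=D\sum\lambda_{i}x_{i}(x_{i+1}-x_{i+2}),\quad c=2D\sum\lambda_{i}r_{i},\quad\Psi=\sum\lambda_{i}^{2}r_{i}.
\]
Comparing the coefficients of $\lambda_{1}^{2}$ and of $\lambda_{1}\lambda_{2}$, and using the cyclic symmetry, we find
\begin{equation}
b^{2}-ac=-u_{1}u_{2}u_{3}\Psi.\label{eq:disc}
\end{equation}

\begin{lem}\label{lem:family3}
Let $s=w^{2}-Q(x_{1},x_{2},x_{3})$, with $Q$ a general quadratic form. Then the septic $as^{2}+2bs+c=0$ is irregular, and its only singularities are $15$ ordinary triple points.
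\end{lem}

\begin{proof}
Consider in $\pp^{2}$ the three coordinate points and the four points $[\pm1:\pm1:1]$. The quartic $\Psi$ is the standard Cremona transform of a smooth conic. Its singularities are nodes at the coordinate points, and it passes through the other four points. Each of the six lines $u_{1}u_{2}u_{3}=0$ contains one node and two of the four points, so it meets $\Psi$ nowhere else and is tangent to no branch of $\Psi$. The lines meet each other only in the seven points. Hence the singularities of the curve (\ref{eq:disc}) are seven ordinary quadruple points. The curve $a=0$ is a general cubic through these points. It is smooth, since no four of them are collinear and they do not lie on a conic.

First treat $s$ as a fibre coordinate on the total space of $\oo_{\pp^{2}}(2)$, so that the equation defines a surface $Z$ there. A singular point of $Z$ lies over a singular point of the discriminant (\ref{eq:disc}). Let $\mm$ be the maximal ideal of one of the seven points. By (\ref{eq:disc}) we can write $b=\mu a+b'$ with $\mu\in\cc$ and $b'\in\mm^{2}$. With $s'=s+\mu$ the equation becomes
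\[
as'^{2}+2b's'+c'=0,\qquad\text{where }b'^{2}-ac'=-u_{1}u_{2}u_{3}\Psi.
\]
Thus $c'\in\mm^{3}$. Over this point $Z$ is smooth where $s'\neq0$, and it has a triple point where $s'=0$. The tangent cone is a cubic which is smooth at the point $[0:0:1]$ given by the $s'$-axis, and whose projection from that point has four distinct branch points. So it is smooth, and $Z$ has exactly seven singularities, all ordinary triple points.

Away from $[0:0:0:1]$, our septic is the double cover of $Z$ branched along $s+Q=0$. By Bertini's theorem this curve is smooth and misses the singular points. We get $14$ ordinary triple points in this way. The fifteenth is $[0:0:0:1]$, with tangent cone $a=0$.

On the septic we have $\big(x_{1}x_{2}x_{3}(as+b)\big)^{2}=-r_{1}r_{2}r_{3}\Psi$. The right hand side is a binary quartic in $r_{1},r_{2}$ with distinct roots. Hence the surface maps rationally onto an elliptic curve.
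\end{proof}

\section{The Extremal Surfaces\label{sec:extremal}}

Until Subsection \ref{subsec:septics}, $X$ is admissible and irregular with $\sum m_{i}^{3}=d^{3}$, and $f:V\to B$ is the fibration of Proposition \ref{prop:bound}. As $N$ is nef, $V$ is a nef divisor on $Y$. We describe $X$ in three steps. We move the fibres of $f$ off $V$, we turn the resulting family into a morphism, and for triple points we identify the target with a plane.

\subsection{Moving the fibres}

The idea of working in an \'etale cover of the neighbourhood of a divisor, one order at a time, comes from Ueda theory \cite{Nee} and from Miyaoka's work on abundance \cite{Miy}. In our case the obstructions vanish by Theorem \ref{thm:fujita}.

\begin{prop}\label{prop:move}
There is an algebraic family of irreducible curves $C$ with $V\cdot C=0$ whose union is dense in $Y$.
\end{prop}

\begin{proof}
Since $\Pic^{0}V=f^{*}\Pic^{0}B$, we have $N^{r}\cong f^{*}M_{0}$ for some $r>0$ and some line bundle $M_{0}$ of positive degree. On a connected \'etale cover of $B$ of degree $r$, the bundle $M_{0}$ acquires an $r$th root. After this base change, $N$ differs from the pull-back of the root by a torsion line bundle, which a further \'etale cover makes trivial. Taking the Stein factorisation, we get a finite \'etale cover $V'\to V$ and a fibration $f':V'\to B'$ such that
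\[
N|_{V'}\cong f'^{*}M,\qquad\deg M>0,\qquad g(B')\geq1.
\]

The cover extends uniquely to each infinitesimal neighbourhood $(k+1)V\subset Y$. Let $\oo_{k}$ be the structure sheaf of the extension, and put $\mathcal{A}_{k}=f'_{*}\oo_{k}$ and $\mathcal{R}=R^{1}f'_{*}\oo_{V'}$. The kernel of $\oo_{k+1}\to\oo_{k}$ is $f'^{*}M^{-k-1}$, so there is an exact sequence
\[
0\to M^{-k-1}\to\mathcal{A}_{k+1}\to\mathcal{A}_{k}\xrightarrow{\partial_{k}}\mathcal{R}\otimes M^{-k-1}.
\]
The map $\partial_{k}$ is a derivation, with $\mathcal{A}_{k}$ acting on the target through $\mathcal{A}_{0}=\oo_{B'}$.

We show by induction that $\partial_{k}=0$. If $\partial_{j}=0$ for all $j<k$, then $\mathcal{A}_{k}\to\oo_{B'}$ is onto. Its kernel $J$ is zero for $k=0$. For $k\geq1$ it has graded pieces $M^{-1},\dots,M^{-k}$, so it is locally principal and $J/J^{2}\cong M^{-1}$. By the Leibniz rule $\partial_{k}$ kills $J^{2}$ and is $\oo_{B'}$-linear on $J/J^{2}$. It thus defines a section of $\mathcal{R}\otimes M^{-k}$, which is zero by Theorem \ref{thm:fujita}. So for all $k\geq0$ the map $\partial_{k}$ factors through a derivation of $\oo_{B'}$, that is, a section of $\mathcal{R}\otimes T_{B'}\otimes M^{-k-1}$. This vanishes for the same reason, as $\deg T_{B'}\leq0$.

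Let $F'$ be a smooth fibre of $f'$. On a small affine neighbourhood of its image, lift a local parameter of $B'$ and a generator of $M^{-1}$ to sections $z$ and $t$ of $\varprojlim\mathcal{A}_{k}$. They form a regular sequence generating the ideal of $F'$. The completion along $F'$ is therefore a smooth proper formal curve over $\cc[[z,t]]$. Its morphism to $Y$ induces isomorphisms on complete local rings. By Grothendieck's existence theorem it comes from a projective curve over $\Spec\cc[[z,t]]$ with a morphism to $Y$, and this morphism is dominant. The divisor $V$ has degree zero on $F'$, and hence on the generic fibre. Spreading out gives the required family.
\end{proof}

\subsection{The fibration of the threefold}

\begin{prop}\label{prop:fibration}
A multiple of $V$ has no base points. It defines a morphism $\varphi:Y\to S$ onto a normal surface, with connected fibres of dimension one. As a set, $V$ is the preimage of a curve $\overline{B}\subset S$ with normalisation $B$.
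\end{prop}

\begin{proof}
Let $T$ be the closure, in the Chow variety of $Y$, of an irreducible family as in Proposition \ref{prop:move}. Every cycle in $T$ has connected support. As $V$ is nef, each component of such a cycle has degree zero on $V$, so it lies in $V$ or is disjoint from $V$. Hence a cycle which meets $V$ is supported on a fibre of $f$.

We claim that only finitely many cycles of $T$ pass through any point $y\in Y$. For $y\in V$ this follows from the previous sentence, as the cycles have a fixed degree. Let $y\notin V$, and suppose a complete curve in $T$ consists of cycles through $y$. These cycles sweep out a surface. Every surface in $Y$ meets $V$, so one of the cycles lies in $V$. This is absurd, since it contains $y$.

So the universal cycle is finite over $Y$, and $\dim T=2$. Pull back the hyperplane sections of $T$ to the normalisation of the universal cycle, and push them forward to $Y$. We obtain non-zero, linearly equivalent effective divisors $\Delta$. By the claim they have no common point, so $V\cdot\Delta^{2}\geq0$. Each component of $\Delta$ is covered by curves of degree zero on the nef divisor $V$, so $V^{2}\cdot\Delta=0$. Writing $\Delta\sim aH-\sum\mu_{i}P_{i}$, these two statements read
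\[
\sum\mu_{i}^{2}m_{i}\leq a^{2}d,\qquad\sum\mu_{i}m_{i}^{2}=ad^{2}.
\]
By the Cauchy--Schwarz inequality,
\[
a^{2}d^{4}=\Big(\sum\mu_{i}m_{i}^{2}\Big)^{2}\leq\Big(\sum\mu_{i}^{2}m_{i}\Big)\Big(\sum m_{i}^{3}\Big)\leq a^{2}d^{4}.
\]
Hence $\mu_{i}=am_{i}/d$, so $a>0$ and $aV\sim d\Delta$ has no base points.

Let $\varphi$ be the associated morphism with connected fibres. Its image is a surface, because $V^{3}=0$ and $V^{2}\cdot H>0$. No surface is contracted to a point, because $V$ is numerically trivial on no surface in $Y$. A fibre of $\varphi$ which meets $V$ lies in $V$, as above, and has the same support as a fibre of $f$. This proves the last statement.
\end{proof}

\subsection{Triple points}

\begin{prop}\label{prop:cubic}
Suppose in addition that all $m_{i}=3$. Then $X$ has an equation $\Phi(G_{1},G_{2},G_{3})=0$, where $\Phi$ is a smooth cubic and the $G_{j}$ have degree $d/3$.
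\end{prop}

\begin{proof}
As $27\nu=d^{3}$, we have $d=3e$ and $\nu=e^{3}$. Put $L=eH-\sum P_{i}$, so that $V\sim3L$. Let
\[
\mathcal{S}=\bigoplus_{j\geq0}H^{0}(Y,jL)\subset\cc[x_{0},\dots,x_{3}].
\]
Its $j$th piece consists of the forms of degree $je$ with multiplicity at least $j$ at every $p_{i}$. By Proposition \ref{prop:fibration}, $\mathcal{S}$ is a finitely generated normal domain of dimension $3$, with $\operatorname{Proj}\mathcal{S}=S$. It contains the equation $h$ of $X$.

We first note that $\mathcal{S}$ is integrally closed in $\cc[x_{0},\dots,x_{3}]$. It is enough to consider a form of degree $a$ which is integral over $\mathcal{S}$. Its multiplicities $\mu_{i}$ at the $p_{i}$ are at least $a/e$. Since $L$ is nef, intersecting its strict transform with $L^{2}$ gives $\sum\mu_{i}\leq ae^{2}$. So every $\mu_{i}$ equals $a/e$, and the form lies in $\mathcal{S}$.

We have $L|_{P_{1}}=\oo(1)$, so $\psi=\varphi|_{P_{1}}:P_{1}\to S$ is finite and surjective. Restriction to $P_{1}$ gives a finite extension $\mathcal{S}\subset\cc[y_{1},y_{2},y_{3}]$, under which $h$ becomes the equation $\Phi$ of the smooth cubic $E_{1}$. Let $\pi:\mathbb{A}^{3}\to W=\Spec\mathcal{S}$ be the corresponding morphism. We claim that $\pi$ is unramified in codimension one.

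The preimage of $\overline{B}$ under $\psi$ is $E_{1}$. Hence
\[
0\sim K_{P_{1}}+E_{1}=\psi^{*}(K_{S}+\overline{B})+R,
\]
where $R\geq0$ is the part of the ramification divisor other than $E_{1}$. Intersect with the ample divisor $\psi^{*}\overline{B}$. As $g(B)\geq1$, Proposition \ref{prop:adjunction} gives $(K_{S}+\overline{B})\cdot\overline{B}\geq0$, so $R=0$. Now a ramification divisor of $\pi$ would be the cone over a curve $\Gamma\subset P_{1}$. If $\Gamma=E_{1}$, then $h$ vanishes to order one along this cone. Otherwise a local equation of $\psi(\Gamma)$ does. This proves the claim.

Let $W^{\circ}$ be the smooth locus of $W$. By purity of the branch locus, $\pi$ is \'etale over $W^{\circ}$. Consider the morphism $\rho:\mathbb{A}^{4}\to W$. Its fibre over the vertex is the union of the lines given by the $p_{i}$. By homogeneity and semicontinuity all its fibres have dimension at most one. So the complement of $\rho^{-1}(W^{\circ})$ has codimension at least two, and $\rho^{-1}(W^{\circ})$ is simply connected. Over this open set $\rho$ lifts to $\mathbb{A}^{3}$, and the lift extends to all of $\mathbb{A}^{4}$.

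We have found a homomorphism of $\mathcal{S}$-algebras $\cc[y_{1},y_{2},y_{3}]\to\cc[x_{0},\dots,x_{3}]$. Its image is integral over $\mathcal{S}$, so it equals $\mathcal{S}$. A surjection between finitely generated domains of dimension $3$ is an isomorphism, so $\mathcal{S}=\cc[y_{1},y_{2},y_{3}]$. If $G_{j}\in H^{0}(Y,L)$ corresponds to $y_{j}$, then $h=\Phi(G_{1},G_{2},G_{3})$.
\end{proof}

\subsection{Septics\label{subsec:septics}}

Now let $X$ be any irregular septic whose only singularities are $\nu$ ordinary triple points. Then $V$ is smooth, with nef canonical class $K=3H-E$, where $E=\sum E_{i}$. By Proposition \ref{prop:bound} and Theorem \ref{thm:EPS} we have $13\leq\nu\leq17$ and $K^{2}=3\chi$. By Theorem \ref{thm:severi} the Albanese map is a fibration $f:V\to B$. Let $F$ be a general fibre and $g\geq2$ its genus. Put $\delta=H\cdot F$ and $n_{i}=E_{i}\cdot F$.

\begin{lem}\label{lem:cases}
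The curve $B$ is elliptic, and one of the following holds:
\begin{itemize}
\item $g=3$, $\delta=6$, fourteen of the $E_{i}$ are sections of $f$ and any others are vertical,
\item $g=4$ and $\nu=15$.
\end{itemize}
\end{lem}

\begin{proof}
Lemma \ref{lem:gysin} gives $N\cdot F=0$, that is $3\sum n_{i}=7\delta$. So some elliptic curve $E_{i}$ dominates $B$, and $B$ is elliptic. From $2g-2=K\cdot F=3\delta-\sum n_{i}$ we get
\[
\delta=3(g-1),\qquad\sum n_{i}=7(g-1).
\]
The class $F+\frac{1}{3}\sum n_{i}E_{i}$ has degree $\delta$ and square $\frac{1}{3}\sum n_{i}^{2}$. By the Hodge index theorem,
\[
\sum n_{i}^{2}\leq\tfrac{27}{7}(g-1)^{2}.
\]
This excludes $g=2$. For $g=3$ it gives $\sum n_{i}=14$ and $\sum n_{i}^{2}\leq15$, so every $n_{i}$ is $0$ or $1$.

By Theorem \ref{thm:slope} the only other case is $g=4$, where $\sum n_{i}=21$ and $\sum n_{i}^{2}\leq34$. So some $n_{i}$ equals $1$. Equality holds in Theorem \ref{thm:slope}, so $K$ is the pull-back of a class $\Lambda$ under a morphism of degree two onto a $\pp^{1}$-bundle over $B$. On that bundle let $G$ be a fibre and let $-2T$ be the canonical class, so that $T^{2}=0$ and $T\cdot G=1$. From $K\cdot F=6$ and $K^{2}=3\chi$ we find $\Lambda\equiv3T+\frac{\chi}{4}G$. The section $E_{i}$ maps isomorphically onto a section $C$, and so
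\[
3=K\cdot E_{i}=\Lambda\cdot C=3\,T\cdot C+\chi/4.
\]
Since $2T\cdot C$ is an integer, $6$ divides $\chi$. As $4\leq\chi\leq8$, we have $\chi=6$ and $\nu=15$.
\end{proof}

\begin{prop}\label{prop:vertical}
If $g=3$ then no $E_{i}$ is vertical. Hence $\nu=14$.
\end{prop}

\begin{proof}
Let $Z$ be the set of the fourteen triple points whose curves $E_{i}$ are sections. The general fibre $F$ is embedded in $\pp^{3}$ as a sextic of genus $3$ containing $Z$. It is not a plane curve, so no plane contains more than six points of $Z$. A quadric containing $F$ would contain $Z$, hence every general fibre by B\'ezout's theorem, which is impossible. By Riemann--Roch, $F$ is linearly normal. It follows that no plane section of $F$ lies on a conic.

Suppose that the curve $E_{0}$ over a triple point $p$ lies in a fibre $F_{0}$. As $K\cdot F_{0}=4$, $K\cdot E_{0}=3$ and $K$ is nef, we have $F_{0}=E_{0}+\Theta$ with $K\cdot\Theta=1$, and $\Theta$ contains no exceptional curve. Also $\Theta\cdot E_{0}=3$. A multiple component $A$ of $\Theta$ would miss the sections and satisfy $K\cdot A=0$ and $E_{0}\cdot A\leq1$. This gives $0<3H\cdot A=(K+E)\cdot A\leq1$, which is absurd. So $F_{0}$ is reduced.

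Let $\Pi$ be a general plane through $p$. The plane septic $C=X\cap\Pi$ is smooth apart from an ordinary triple point at $p$. Its strict transform is a general member of the base point free system $|H-E_{0}|$, so it meets $F_{0}$ transversally. Three of the six points of intersection lie over $p$. Call the others $y_{1},y_{2},y_{3}$.

\smallskip
\emph{Step 1: two of the $y_{j}$ are collinear with $p$.} Since $X$ is normal and $f$ is constant on $E_{0}$, the map $f$ induces a finite morphism $C\to B$ of degree $6$. Take general affine coordinates $(u,v)$ on $\Pi$ centred at $p$, let $h(u,v)$ be the equation of $C$, and put $\theta=du/h_{v}$. For a polynomial $G$ of degree at most $4$, the form $G\theta$ is a section of the dualising sheaf of $C$. So its trace to $B$ is holomorphic. We write it as $\eta(G)\,dz$, where $\eta(G)\in\cc$, the form $dz$ is invariant, and $z$ is a local coordinate vanishing at $f(E_{0})$.

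Computing the trace at a general point of $B$ gives $\eta(G)=\sum c_{y}G(y)$, where $y$ runs over the six points of $F\cap\Pi$ and all $c_{y}\neq0$. These points do not lie on a conic. Hence the bilinear form $\eta(QQ')$ on polynomials of degree at most $2$ is non-degenerate.

Let $\mm$ be the maximal ideal of $\oo_{C,p}$. The function $z$ has order one on each of the three branches at $p$, so $z\in\mm\setminus\mm^{2}$. For $k\in\oo_{C,p}$, let $\tau(k)$ be the sum of $k\theta/dz$ over these branches, a meromorphic function of $z$. As $\theta$ has double poles on the branches, $\tau(k)=O(z^{j-2})$ for $k\in\mm^{j}$. For a polynomial $G$ of degree at most $4$, the difference $\eta(G)-\tau(G)$ is the contribution of the sheets through the $y_{j}$. In particular $\tau(G)$ is holomorphic.

Imposing five linear conditions, we find a conic $Q\neq0$ through $y_{1},y_{2},y_{3}$ with $Q\in\cc z+\mm^{2}$. Suppose that $Q\notin\mm^{2}$, and scale it so that $Q=z+k$ with $k\in\mm^{2}$. Then
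\[
\eta(Q^{2})=z^{2}\tau(1)+2z\tau(k)+\tau(k^{2})+O(z^{2})=2z\tau(k)+O(z^{2}).
\]
The left hand side is constant and $\tau(k)$ is holomorphic, so $\tau(k)=O(z)$. For any conic $Q'$ we have $kQ'\in Q'(p)k+\mm^{3}$, and therefore
\[
\eta(QQ')=z\tau(Q')+\tau(kQ')+O(z)=O(z).
\]
So $\eta(QQ')=0$ for all $Q'$, which contradicts non-degeneracy. Hence $Q\in\mm^{2}$. It is then a pair of lines through $p$, and one of them contains two of the $y_{j}$.

\smallskip
\emph{Step 2: the contradiction.} Projection from $p$ sends $\Theta$ to a plane cycle of degree $3$. By Step 1 this cycle contains a line with multiplicity at least two. Let $\Pi_{0}$ be the corresponding plane through $p$, and let $\Theta_{0}$ be the sum of all components of $\Theta$ whose images lie in $\Pi_{0}$. With $\varepsilon=E_{0}\cdot\Theta_{0}$ we have $H\cdot\Theta_{0}\geq\varepsilon+2$. The number of sections $E_{i}$ which meet $\Theta_{0}$ is
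\[
(E-E_{0})\cdot\Theta_{0}=3H\cdot\Theta_{0}-K\cdot\Theta_{0}-\varepsilon\geq2\varepsilon+5.
\]
The corresponding points of $Z$ lie on $\Pi_{0}$. So $\varepsilon=0$, and $\Pi_{0}$ contains at least five points of $Z$.

Let $M\sim H-\sum_{p_{i}\in\Pi_{0}}E_{i}$ be the strict transform of $X\cap\Pi_{0}$. Then $M\cdot F\leq1$ and $M\cdot E_{0}=3$. A vertical component of $M$ meeting $E_{0}$ would belong to $\Theta_{0}$, and this is excluded by $\varepsilon=0$. So the horizontal part $M'$ of $M$ satisfies
\[
3=M'\cdot E_{0}\leq M'\cdot F_{0}=M\cdot F\leq1,
\]
a contradiction.
\end{proof}

Putting the pieces together gives the main theorem.

\begin{thm}\label{thm:main}
Let $X\subset\pp^{3}$ be a surface of degree $d$ and irregularity $q>0$. Suppose that its singularities are ordinary points $p_{1},\dots,p_{\nu}$ of multiplicities $m_{i}\geq3$, and possibly rational double points.
\begin{itemize}
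\item We have $\sum m_{i}^{3}\geq d^{3}$. For every divisor $m\geq3$ of $d$, equality is attained with all $m_{i}=m$.
\item If $\sum m_{i}^{3}=d^{3}$, then the blow-up of $\pp^{3}$ in the $p_{i}$ has a morphism onto a normal surface, with connected fibres of dimension one. The strict transform of $X$ is the preimage of a curve of geometric genus $q$.
\item If all $m_{i}=3$ and $\nu=d^{3}/27$, then $X=\{\Phi(G_{1},G_{2},G_{3})=0\}$, with $\Phi$ a smooth cubic and $G_{1},G_{2},G_{3}$ forms of degree $d/3$.
\item If $d=7$ and $X$ has only ordinary triple points, then $q=1$. Either $\nu=14$ and the Albanese fibres have genus $3$, or $\nu=15$ and they have genus $4$. Both cases occur.
\end{itemize}
\end{thm}

\begin{proof}
The first statement is Proposition \ref{prop:bound} together with Lemma \ref{lem:family1}. The second is Proposition \ref{prop:fibration}, and the third is Proposition \ref{prop:cubic}. The two cases for septics come from Lemma \ref{lem:cases} and Proposition \ref{prop:vertical}. They are realised by Lemmas \ref{lem:family2} and \ref{lem:family3}.
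\end{proof}

We close with the numbers in low degree, for irregular surfaces with only ordinary triple points. The second row is the lower bound for $\nu$ given by Theorem \ref{thm:main}. The third row is the smallest value of $\nu$ among the families of Section \ref{sec:bound}, with a dash where those families have no member.

\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
Degree & $5$ & $6$ & $7$ & $8$ & $9$ & $10$ & $11$ & $12$\\
\hline
Lower bound & $5$ & $8$ & $14$ & $19$ & $27$ & $38$ & $50$ & $64$\\
\hline
Example & $5$ & $8$ & $14$ & -- & $27$ & -- & $55$ & $64$\\
\hline
\end{tabular}
\end{center}

\end{document}
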